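# Birationally solid projective spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over a field $k$ of characteristic $0$. A *rationally connected fibration* of a variety $X$ is a dominant rational map $X\dashrightarrow B$, with $0<\dim B<\dim X$, whose generic fibre is geometrically rationally connected. A Fano variety is *solid* if it has no such fibration. If a finite group $G$ acts on it, it is *$G$-solid* if it has no $G$-equivariant one. By [BCHM] and [Z], this means that $X$ is not ($G$-)birational to a Mori fibre space over a base of positive dimension. Birational rigidity is the stronger condition that $X$ is the only Mori fibre space in its birational class.

Cheltsov, Mangolte and Shramov ask for which finite groups $G\subset \mathrm{PGL}_N(\mathbb C)$ the space $\mathbb P^{N-1}$ is $G$-birationally rigid [C-M-S, Question 1.3]. The answer is known for $N=3$ [Sa] and $N=4$ [C-S2]. They prove that for $N\ge 4$ such a group is primitive, and give examples for $N=5,6,8$. As for $G$-solidity, the case $N=4$ is treated in [C-Sa]. Examples in all dimensions are given in [C-D-K]; they are imprimitive groups containing a sufficiently large subgroup of a maximal torus.

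In this note we determine the primitive groups for which $\mathbb P^{N-1}$ is $G$-solid, for all large $N$. For $p$ prime, let $H_p\cong(\mathbb Z/p)^2$ be the image of the Heisenberg group in $\mathrm{PGL}_p(\mathbb C)$. It is generated by $x_i\mapsto x_{i+1}$ and $x_i\mapsto\zeta^ix_i$, where $i\in\mathbb Z/p$ and $\zeta$ is a primitive $p$-th root of unity.

**Theorem A.** *Let $G$ be a finite subgroup of $\mathrm{PGL}_N(\mathbb C)$.*

1) *If $N$ is prime and $G$ contains a conjugate of $H_N$, then $\mathbb P^{N-1}$ is $G$-solid.*

2) *There is an absolute constant $N_0$ with the following property. If $N\ge N_0$, $G$ is primitive and $\mathbb P^{N-1}$ is $G$-solid, then $N$ is prime and $G$ contains a conjugate of $H_N$ as a normal subgroup.*

Together with [C-M-S, Theorem A], this answers the question above for all large composite $N$:

**Corollary.** *If $N\ge N_0$ is not prime, there is no finite group $G\subset\mathrm{PGL}_N(\mathbb C)$ for which $\mathbb P^{N-1}$ is $G$-birationally rigid.*

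For large prime $N$, only groups lying between $H_N$ and its normalizer remain. We do not decide whether these give rigid actions. The proof of 2) uses the classification of finite simple groups, and we have not made $N_0$ explicit.

Part 1) comes from a statement over non-closed fields. Non-trivial Severi–Brauer surfaces are known to be solid [W]. Non-trivial Severi–Brauer varieties of odd prime degree are never birationally rigid [So, Theorem A.6]. We show that they are all solid, and that this characterizes them:

**Theorem B.** *Let $X$ be a projective variety of dimension $\ge2$ over $k$, homogeneous under a semi-simple group. Assume that the group is absolutely simple, or that period and index coincide in $\mathrm{Br}(k)$ (for instance, that $k$ is a number field or a local field). Then $X$ is solid if and only if it is a non-trivial Severi–Brauer variety of prime degree.*

Solidity follows from a congruence for Euler characteristics (§1). Congruences of this kind are used in [E-L-W], [H] and [K] to study the index of a variety, and the idea of combining them with operations in $K$-theory is found in [H]. In [C-S1] the divisibility by $p$ of the dimensions of Heisenberg modules is applied to Hilbert polynomials, in order to bound the $\alpha$-invariant of $\mathbb P^{p-1}$. For part 2) we need two invariants of degree $<N$. Character estimates and the classification were used by Tiep [T] to find one semi-invariant of degree $O(N)$.

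## 1. Euler characteristics modulo $p$

In this section $A$ is a central simple $k$-algebra whose degree and period are both equal to a prime power $q=p^a$. We denote by $P$ its Severi–Brauer variety, which has dimension $q-1$.

**Proposition 1.** *Let $Y$ be a smooth projective variety birational to $P$. Then $\chi(\xi)\equiv\operatorname{rk}\xi \pmod p$ for every $\xi\in K_0(Y)$.*

*Proof.* Rank and Euler characteristic are preserved by pull-back along a birational morphism of smooth projective varieties. So we may assume that there is a birational morphism $\pi:Y\to P$, and that $\xi$ is the class of a vector bundle $E$. Put
$$h(t)=\chi\bigl(Y_{\bar k},E\otimes\pi^*\mathcal O(t)\bigr).$$

There is a vector bundle $J$ on $P$, with an action of $A$ or $A^{\rm op}$, such that $J_{\bar k}\cong\mathcal O(1)^{q}$ (see [K]). For $t\ge1$ the spaces $H^i(Y,E\otimes\pi^*J^{\otimes t})$ are modules over $A^{\otimes t}$ or its opposite. Their dimensions are therefore divisible by $q^t\operatorname{ind}(A^{\otimes t})$. The alternating sum of these dimensions is $q^th(t)$. Since $A$ has period $q$, it follows that $p$ divides $h(1),\dots,h(q-1)$.

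On the other hand, $h$ is a polynomial with leading term $(\operatorname{rk}E)\,t^{q-1}/(q-1)!$. Its $(q-1)$-th finite difference gives
$$\operatorname{rk}E=\sum_{t=0}^{q-1}(-1)^{q-1-t}\binom{q-1}{t}h(t)\equiv(-1)^{q-1}h(0)\equiv\chi(E)\pmod p .\qquad\blacksquare$$

**Proposition 2.** *Let $Y$ be as above, and let $f:Y\to B$ be a surjective morphism onto a smooth projective variety, with generic fibre $F$. If $\chi(\mathcal O_F)$ is prime to $p$, then $p-1$ divides $\dim B$.*

*Proof.* Put $b=\dim B$ and $R=K_0(B)\otimes\mathbb Z_{(p)}$. Elements of rank $0$ in $R$ are nilpotent, so elements of rank prime to $p$ are invertible. This applies to $u=[Rf_*\mathcal O_Y]$, which has rank $c=\chi(\mathcal O_F)$. The projection formula and Proposition 1 give, for all $\eta\in R$,
$$\chi(B,\eta)=\chi\bigl(Y,f^*(u^{-1}\eta)\bigr)\equiv c^{-1}\operatorname{rk}\eta\pmod p. \tag{1}$$

Let $m$ be a positive integer prime to $p$. Write $\prod_{i=1}^b(1+y_i+\dots+y_i^{m-1})$ as a polynomial in the elementary symmetric functions of the $y_i$, and substitute $[\Omega^j_B]$ for the $j$-th of these. We obtain Bott's class $\theta\in K_0(B)$, of rank $m^b$. If $x_1,\dots,x_b$ are the Chern roots of $T_B$, then
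$$\operatorname{ch}\theta=\prod_i\frac{1-e^{-mx_i}}{1-e^{-x_i}} .$$
By Riemann–Roch,
$$\chi(B,\theta^{-1})=\int_B\prod_i\frac{x_i}{1-e^{-mx_i}}=m^{-b}\int_B\prod_i\frac{mx_i}{1-e^{-mx_i}}=\chi(B,\mathcal O_B).$$
Applying (1) to both sides, we get $m^b\equiv1\pmod p$. Now take for $m$ a primitive root modulo $p$. $\blacksquare$

A smooth projective rationally connected variety has $\chi(\mathcal O)=1$. After resolving singularities and indeterminacies we obtain:

**Corollary 3.** *The base and the fibres of any rationally connected fibration of $P$ have dimension divisible by $p-1$. In particular $P$ is solid if $q=p$, and $P$ is not birational to a conic bundle if $p$ is odd.* $\blacksquare$

## 2. Application: homogeneous varieties

(2.1) Corollary 3 gives the "if" part of Theorem B. For the converse we construct fibrations from linear systems. Let $X$ be a smooth projective variety, and let $L\in\operatorname{Pic}(X_{\bar k})$ be Galois invariant. We denote by $\alpha(L)\in\mathrm{Br}(k)$ the obstruction to descending $L$ to $X$. It is additive in $L$.

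**Lemma 4.** *Assume that $L$ is very ample. Let $s$ be a multiple of $\operatorname{ind}\alpha(L)$ such that $2\le s\le\dim X$ and $-K_X-(s-1)L$ is ample. Then $X$ has a rationally connected fibration.*

*Proof.* The Grassmannian of $s$-dimensional subspaces of $H^0(X_{\bar k},L)$ descends to a generalized Severi–Brauer variety over $k$. This variety has a rational point because $\operatorname{ind}\alpha(L)$ divides $s$. It is homogeneous under a connected linear group, so its rational points are Zariski dense.

A general rational point defines a rational map from $X$ to a form of $\mathbb P^{s-1}$. By Bertini's theorem this map is dominant, and its general fibre is open in a smooth connected complete intersection of $s-1$ members of $|L|$. By adjunction this complete intersection is Fano, hence rationally connected. $\blacksquare$

(2.2) Let $X$ be as in Theorem B, and assume that it is solid. It corresponds to a Galois-stable set $\Sigma$ of vertices of the Dynkin diagram, such that the fundamental weights $\omega_i$, $i\in\Sigma$, form a basis of $\operatorname{Pic}(X_{\bar k})$. A proper non-empty stable subset of $\Sigma$ would give a fibration in flag varieties. So $\Sigma$ is a single orbit.

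The invariant part of $\operatorname{Pic}(X_{\bar k})$ is therefore generated by the very ample class $L$ of weight $\omega=\sum_{i\in\Sigma}\omega_i$. We have $-K_X=rL$, where
$$r=2-\sum_\beta\langle\beta,\alpha_i^\vee\rangle\qquad(i\in\Sigma),$$
and $\beta$ runs over the positive roots of the Levi subgroup. Thus $r\ge2$, and $r\ge3$ if $i$ has a neighbour outside $\Sigma$.

The period $e$ of $\alpha(L)$ divides $r$, since $K_X$ is defined over $k$. If $e<r$, Lemma 4 applies to $eL$ with $s=2$. Hence $e=r$.

(2.3) We claim that $\operatorname{ind}\alpha(L)=r$. This is clear if period and index coincide, so assume that the group is absolutely simple. The period $e$ divides the order $o$ of $\omega$ modulo the root lattice [M-T]. Hence $o\ge r$.

Outside type $A$, no orbit contains two adjacent vertices, so $r\ge 3$. The inequality $o\ge3$ then leaves two possibilities:

- $\Sigma$ is a vertex of $E_6$. Then $o=3$ and $r\ge7$.
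- $\Sigma$ is a spinor vertex of $D_n$, with $n\ge 5$ odd. Then $o=4$ and $r=2n-2$.

Both contradict $o\ge r$. So the type is $A_{N-1}$, with $N\ge3$.

If $\Sigma$ had two elements we would have $o=1$. Therefore $X_{\bar k}$ is a Grassmannian $\mathrm{Gr}(j,N)$, with $r=N$ and $o=N/\gcd(j,N)$. Thus $j$ is prime to $N$. The vertex $j$ is then moved by the symmetry of the diagram, so the group is of inner type. Consequently $\alpha(L)$ is a multiple of the class of an algebra of degree $N$, and its index divides $N=r$. This proves the claim.

(2.4) If $r\le\dim X$, Lemma 4 applies to $L$ with $s=r$. So $r>\dim X$, and $X_{\bar k}\cong\mathbb P^{r-1}$ by the theorem of Kobayashi and Ochiai. Thus $X$ is a Severi–Brauer variety of degree and period $r$.

Suppose that $r$ has a prime divisor $\ell<r$. The class $\alpha(\ell L)$ is represented by the $\ell$-th exterior power of an algebra of degree $r$. Its index therefore divides both $r$ and $\binom r\ell$. Since $v_\ell\binom r\ell=v_\ell(r)-1$, it divides $r/\ell$. Lemma 4 then applies to $\ell L$ with $s=r/\ell$, a contradiction. So $r$ is prime, and Theorem B is proved. $\blacksquare$

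## 3. The Heisenberg group

(3.1) Let us prove part 1) of Theorem A. It suffices to treat the case $G=H_p$.

Identify $H_p$ with the Galois group of $\mathbb C(u,v)$ over $k=\mathbb C(u^p,v^p)$. Twisting $\mathbb P^{p-1}$ by this extension gives the Severi–Brauer variety of a symbol algebra, with generators $x,y$ and relations
$$x^p=u^p,\qquad y^p=v^p,\qquad xy=\zeta^{\pm1}yx .$$
This algebra is a central localization of a skew polynomial ring. It has no zero divisors, hence is a division algebra of degree $p$. An $H_p$-equivariant rationally connected fibration of $\mathbb P^{p-1}$ would twist to a rationally connected fibration of its Severi–Brauer variety. This contradicts Corollary 3. $\blacksquare$

(3.2) For nilpotent groups we get a complete answer in every dimension.

**Corollary 5.** *Let $G\subset\mathrm{PGL}_N(\mathbb C)$ be a finite nilpotent group, with $N\ge3$. Then $\mathbb P^{N-1}$ is $G$-solid if and only if $N$ is prime and $G$ is irreducible.*

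*Proof.* If $G$ is reducible, the projection onto a proper summand of dimension $\geq 2$ is an equivariant fibration with linear fibres. Assume now that $G$ is irreducible. Its preimage in $\mathrm{SL}_N$ is nilpotent, so $\mathbb C^N$ is induced from a subgroup of prime index $\ell$. If $\ell<N$, we get an equivariant fibration $\mathbb P^{N-1}\dashrightarrow(\mathbb P^{N/\ell-1})^\ell$ with linear fibres, as in [C-M-S, §2].

If $N=p$ is prime, the Sylow $p$-subgroup $S$ of the preimage is irreducible. Choose $a\in S$ whose image in $\mathrm{PGL}_p$ is non-trivial and central in the image of $S$. There is $b\in S$ such that $[a,b]$ is a scalar of order $p$. Then $b$ permutes cyclically the $p$ eigenlines of $a$, so $a$ and $b$ generate a conjugate of $H_p$ in $G$. We conclude by (3.1). $\blacksquare$

## 4. The other primitive groups

We now prove part 2) of Theorem A. Write $\mathbb P^{N-1}=\mathbb P(V)$, where $V$ is the space of linear forms. For $g$ in a finite group $G\subset \mathrm{PGL}(V)$, we write $|\operatorname{tr}g|$ for the absolute value of the trace of a lift of finite order. Let $e(G)$ be the order of the class in $H^2(G,\mathbb C^*)$ of this projective representation. Then $G$ lifts to a finite group $\widehat G\subset\mathrm{GL}(V)$ whose subgroup of scalars has order $e(G)$. All implied constants below are absolute.

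(4.1) We use two obstructions to $G$-solidity.

(a) *$G$ normalizes a connected algebraic subgroup $R\subset\mathrm{PGL}(V)$ with $0<\dim R<N-1$.* Then the rational quotient by $R$ is $G$-equivariant. Its general fibres are $R$-orbits, hence are unirational.

(b) *$G$ preserves a pencil of hypersurfaces of degree $<N$.* The components of its members are uniruled, so the relative minimal model program gives a $G$-Mori fibre space over a base of positive dimension [C-M-S, proof of Lemma 2.4].

**Lemma 6.** *Let $0<\delta\le1$. Assume that $e(G)\le N/2$, that $|\operatorname{tr}g|\le(1-\delta)N$ for all $g\ne1$ in $G$, and that $8N|G|\le\exp(\delta N/4)$. Then $\mathbb P(V)$ is not $G$-solid.*

*Proof.* Choose a multiple $d$ of $e(G)$ with $N/2\le d<N$. The action of $\widehat G$ on $\mathrm S^dV$ factors through $G$. Put $D=\dim\mathrm S^dV$ and $\rho=d/(N+d)$, so that $1/3\le\rho<1/2$.

Let $g\neq1$ have a lift in $\widehat G$ with eigenvalues $\lambda_i$. Its trace on $\mathrm S^dV$ is the coefficient of $t^d$ in $\prod_i(1-\lambda_it)^{-1}$. For $|z|=1$ put $x_i=1-\operatorname{Re}(z\lambda_i)\in[0,2]$. Then $\sum x_i\ge\delta N$, and
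$$|1-\rho z\lambda_i|^2=(1-\rho)^2+2\rho x_i\ge(1-\rho)^2\bigl(1+\tfrac32x_i\bigr)\ge(1-\rho)^2\exp(x_i/2).$$
Cauchy's estimate gives
$$|\operatorname{tr}(g\mid\mathrm S^dV)|\le\rho^{-d}(1-\rho)^{-N}\exp(-\delta N/4).$$

The largest term in the expansion of $(\rho+(1-\rho))^{N+d}$ is $\binom{N+d}d\rho^d(1-\rho)^N$, so this term is at least $1/(2N)$. Since $D\ge\frac12\binom{N+d}d$, we get $\rho^{-d}(1-\rho)^{-N}\le4ND$. Averaging over $G$,
$$\dim(\mathrm S^dV)^G\ge\frac D{|G|}-4ND\exp(-\delta N/4)\ge\frac D{2|G|}.$$
Finally $D\ge2^d\ge\exp(N/4)\ge8N|G|$. So there are at least two independent invariants of degree $d$, and (4.1 b) applies. $\blacksquare$

(4.2) Let $Q\subset\mathrm{GL}_m(\mathbb C)$, $m\ge2$, be a finite irreducible group. Assume that it is either quasi-simple or *of symplectic type*, meaning a central product of an extraspecial $p$-group and a cyclic group. Let $\Gamma\subset\mathrm{PGL}_m(\mathbb C)$ be the image of its normalizer. We need the following standard facts.

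If $Q$ is of symplectic type, then $m=p^j$, and $\Gamma$ is an extension of a subgroup of $\mathrm{Sp}_{2j}(\mathbb F_p)$ by $Q/Z(Q)\cong\mathbb F_p^{2j}$. Moreover $e(\Gamma)$ divides $p$ if $p$ is odd, and divides $8$ if $p=2$ [B-R-W].

If $Q$ is quasi-simple, with simple quotient $S$, then $S\subset\Gamma\subset\operatorname{Aut}S$. The classification gives:

- The group $\operatorname{Out}S$ and the Schur multiplier of $S$ have order $O(\log|S|)$ [At].
- If $S$ is of Lie type, $\log|S|=O(\log^2m)$ [La-S].
- For every non-trivial conjugacy class of $S$, each element of $S$ is a product of $O(\log|S|)$ elements of that class [Li-S].

Suppose finally that $S=\mathfrak A_s$, that $s$ exceeds a suitable absolute constant, and that $m\le s^{7/2}$. We then say that $Q$ is *small*. Faithful representations of the double cover of $\mathfrak A_s$ have degree exponential in $s$, so $Q=\mathfrak A_s$. By [R] the representation comes from a partition of $s$ with first part $\ge s-3$. It therefore extends to a real representation of $\mathfrak S_s$ with a non-zero vector fixed by $\mathfrak S_{s-3}$, and $\Gamma$ is the image of $\mathfrak S_s$.

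**Lemma 7.** *If $Q$ is not small, then $\log|\Gamma|=O(m^{0.3})$. Moreover there is an absolute constant $c>0$ such that $|\operatorname{tr}g|\le(1-cm^{-0.6})\,m$ for all $g\ne1$ in $\Gamma$.*

*Proof.* The first assertion follows from (4.2). For alternating groups, note that $m>s^{7/2}$ implies $\log s!=O(m^{2/7}\log m)$.

Let $Q$ be of symplectic type. The number $|\operatorname{tr}g|^2$ is the trace of conjugation by $g$ on $\mathrm M_m(\mathbb C)$. This space is a direct sum of lines indexed by $Q/Z(Q)$, and $g$ permutes these lines. If the permutation is non-trivial, it fixes at most $m^2/2$ of them. If it is trivial, $g$ acts on the lines by a non-trivial character of $Q/Z(Q)$, and the trace is $0$. So $|\operatorname{tr}g|\le m/\sqrt2$.

Let $Q$ be quasi-simple. For $g\in\Gamma$ with unitary lift $\hat g$, put
$$\|g\|=\min_{|z|=1}\|1-z\hat g\|_{\rm HS},$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. This function is subadditive and invariant under conjugation and inversion, and $\|g\|^2=2(m-|\operatorname{tr}g|)$.

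If $g\neq 1$, there is $h\in S$ such that $x=[g,h]$ is a non-trivial element of $S$, and $\|x\|\le2\|g\|$. Since $Q$ is irreducible, the average of $|\operatorname{tr}|^2$ over $S$ is $1$. So some $y\in S$ satisfies $\|y\|^2\ge2(m-1)\ge m$. Writing $y$ as a product of $O(m^{0.3})$ conjugates of $x$, we get $\sqrt m\le O(m^{0.3})\,\|g\|$. This is the required estimate. $\blacksquare$

(4.3) Let $G$ be primitive with $N$ large, and assume that $\mathbb P(V)$ is $G$-solid. We recall the structure of $\widehat G$ (see [As] for the group theory).

Normal abelian subgroups of $\widehat G$ are scalar. By P. Hall's theorem, the generalized Fitting subgroup $F^*$ of $\widehat G$ is therefore a central product of scalars and of groups $Q_1,\dots,Q_h$. Here the $Q_i$ are the quasi-simple components and the non-abelian subgroups $O_p(\widehat G)$, and the latter are of symplectic type. The centralizer of $F^*$ in $\widehat G$ is the centre of $F^*$, so it is scalar. In particular $h\ge1$.

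By primitivity $V$ is isotypic under $F^*$. Thus
$$V=V_1\otimes\dots\otimes V_h\otimes W,$$
where $V_i$ is an irreducible $Q_i$-module and $F^*$ acts trivially on $W$. We omit $W$ if it has dimension $1$, and let $n$ be the number of factors that remain. The group $G$ permutes these factors and preserves $W$.

Let $m\ge 2$ be the smallest dimension of a factor, and let $j\le n$ be the length of the $G$-orbit of such a factor. Then $G$ normalizes a subgroup $(\mathrm{PGL}_m)^j$. By (4.1 a),
$$m^n-1\le N-1\le j(m^2-1).$$
For $n\ge3$ this forces $N\le10$. So either $n=2$ and $N=m^2$, or $n=1$.

(4.4) *The case $n=2$.* Suppose that some $Q_i$ is small. It preserves a quadratic form on $V_i$, unique up to a scalar. So $G$ normalizes $\mathrm{SO}_m$, or $\mathrm{SO}_m\times\mathrm{SO}_m$ if it exchanges the two factors. These groups have dimension at most $m^2-m<N-1$, which contradicts (4.1 a).

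Hence Lemma 7 applies to each $Q_i$. Let $\Gamma_i\subset\mathrm{PGL}(V_i)$ be the corresponding groups, and let $G_0\subset G$ be the subgroup of index $\le2$ which preserves both factors. Since the centralizer of $F^*$ is scalar, $G_0$ embeds in $\prod_{i\le h}\Gamma_i$. So $\log|G|=O(N^{0.3})$.

A non-trivial element $g_1\otimes g_2$ of $G_0$ has a non-trivial component in some $\Gamma_i$, so its trace has absolute value at most $(1-cN^{-0.6})N$. An element which exchanges the two factors has $|\operatorname{tr}|\le m$. Finally the determinant is a semi-invariant of degree $m$, so $e(G)$ divides $m$. For large $N$, Lemma 6 applies with $\delta=cN^{-0.6}$, a contradiction.

(4.5) *The case $n=1$.* Now $Q=Q_1$ is irreducible on $V$, and $G\subset\Gamma$.

Suppose that $Q$ is small. Let $\varphi\in\mathrm S^2V$ be the positive definite $\mathfrak S_s$-invariant form. Let $\psi=\sum v^8$, where $v$ runs over the $\mathfrak S_s$-orbit of a non-zero real vector fixed by $\mathfrak S_{s-3}$. Then $\psi$ is a non-zero invariant, and its fourth derivatives span a space of dimension at most $s^3$.

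On the other hand, $\varphi^4$ is a positive multiple of the average of $v^8$ over the real unit sphere. Its fourth derivatives therefore span $\mathrm S^4V$, which has dimension at least $\binom{s+2}4>s^3$. So $\psi$ and $\varphi^4$ span an invariant pencil of degree $8<N$, which contradicts (4.1 b).

Hence $Q$ is not small. By Lemma 7, all the hypotheses of Lemma 6 hold for large $N$ with $\delta=cN^{-0.6}$, except possibly the bound on $e(G)$. We must therefore have $e(G)>N/2$.

If $Q$ is quasi-simple, restriction and corestriction show that $e(G)$ divides the product of $[G:S]$ and the order of the Schur multiplier of $S$. So $e(G)=O(\log^2|S|)=O(N^{0.6})$, which is impossible for large $N$.

Thus $Q$ is of symplectic type, $N=p^j$, and $e(G)\le\max(p,8)$. For large $N$ this forces $N=p$. The image of $Q$ in $G$ is then a normal subgroup conjugate to $H_p$. This completes the proof of Theorem A. $\blacksquare$
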